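\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}

\title[A short proof of uniqueness]{A short proof of the uniqueness of radial
solutions for $m$-Laplacian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Pucci, Zhang and Zhong
that, for $m>1$ and $1\le N\le m$, the equation $-\Delta_m u=f(u)$ has at most one
positive radial solution which either tends to zero at infinity or vanishes,
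together with its gradient, on the boundary of a ball.

The main step is to take the logarithmic slope $-ru'/u$ as the independent
variable in the region where $f>0$. The monotonicity of $uf'(u)/f(u)$ then orders
two solutions through one linear differential inequality. No Pohozaev identity is
used, and the hypothesis $uf'(u)/f(u)>-1$ of the original theorem turns out to be
unnecessary.

With one further lemma, the same proof gives the theorem of Serrin and Tang for
$N>m$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $m>1$, write $\Delta_m u=\operatorname{div}(|\nabla u|^{m-2}\nabla u)$, and let
$B_R=\{x\in\R^N:|x|<R\}$, where $0<R\le\infty$. This paper is concerned with the
radial solutions of
\begin{equation}\label{eq:P}
\begin{cases}
-\Delta_m u=f(u),\quad u>0 &\text{in }B_R,\\
u=\partial_\nu u=0 &\text{on }\partial B_R,\text{ if }R<\infty,\\
u(x)\to0\text{ as }|x|\to\infty, &\text{if }R=\infty.
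\end{cases}
\end{equation}
The radius is one of the unknowns, so uniqueness means uniqueness of the pair
$(R,u)$. The nonlinearity may be singular at $0$, and is subject to the following
conditions:
\begin{enumerate}[label=$\mathbf{(H_{\arabic*})}$]
\item\label{H1} $f\in C(0,\infty)$, and there is $b>0$ such that $f\le0$ on
$(0,b]$ and $f>0$ on $(b,\infty)$;
\item\label{H2} $f\in C^1(b,\infty)$, and $g(u):=uf'(u)/f(u)$ is non-increasing
on $(b,\infty)$.
\end{enumerate}
We write $F(u)=\int_0^uf(s)\,\dd s$ whenever the integral converges.

For $m=2$ and $f(u)=-u+u^q$, the uniqueness of the ground state was proved in
increasing generality by Coffman \cite{Cof}, McLeod and Serrin \cite{MS}, and Kwong
\cite{Kw}. Quasilinear equations were treated by Franchi, Lanconelli and Serrin
\cite{FLS} and by Pucci and Serrin \cite{PuS}. Serrin and Tang \cite{SeT} then showed
that \ref{H1} and \ref{H2} suffice for uniqueness in \eqref{eq:P} when $N>m$. The
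dimensions $N\le m$, which are also needed for the extremals of the
Gagliardo--Nirenberg and Nash inequalities, were settled by Pucci, Zhang and Zhong
\cite{PZZ}. For $N\ge2$ they assume in addition:
\begin{enumerate}[label=$\mathbf{(H_{3})}$]
\item\label{H3} $g(u)>-1$ for all $u>b$.
\end{enumerate}

The proof in \cite{PZZ} follows the scheme of \cite{SeT}. It studies the critical
points of the difference and of the quotient of the inverses of two solutions, and
from them selects several special levels. A one-parameter family of Pohozaev-type
functions is then tuned to one of these levels, and a contradiction comes from the
signs of four integrals. Condition \ref{H3} makes the parameter positive.

Our purpose is to replace this scheme by a direct comparison. We prove the following
statement, which is \cite[Theorem~1.4]{PZZ} with \ref{H3} removed.

\begin{theorem}\label{th:main}
Assume $m>1$, $1\le N\le m$ and \ref{H1}.
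\begin{enumerate}[label=\textup{(\roman*)}]
\item For $N=1$, problem \eqref{eq:P} has at most one radial solution. If it has
one, then $F$ is well defined and $u(0)$ is the only zero of $F$ in $(b,\infty)$.
\item For $N\ge2$, problem \eqref{eq:P} has at most one radial solution provided
that \ref{H2} holds.
\end{enumerate}
\end{theorem}

The idea is as follows. As long as $u>b$, the slope $\theta=-ru'/u$ increases with
$r$, and for $N\le m$ this can be read off from the equation. We may therefore compare
two solutions at equal values of $\theta$. In this parametrization, \ref{H2} implies
that the solution which starts higher stays higher (Lemma~\ref{lem:key}).
Equivalently, it has the larger value of $r|u'|$ at each common level $u\ge b$. A sign
argument below the level $b$ shows that the two solutions cannot then both satisfy the
boundary condition. Only elementary facts on ordinary differential equations are used.

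\begin{remark}\label{rem:credit}
Several ingredients are known. The use of the level as independent variable is due to
Peletier and Serrin \cite{PeS}. Our argument below the level $b$ is a variant of their
separation argument, as developed in \cite{FLS,SeT,PZZ}; the differences $\xi$ and
$\eta$ of Subsection~\ref{sub:end} are the functions $T$ and $-B$ of \cite{PZZ}.

The monotonicity of $\theta$ is a central tool of Kwong \cite{Kw}, who combines it
with Sturm theory for the linearized equation. The pair $(\theta,z)$ of
Subsection~\ref{sub:aux} consists of Milne's homology variables \cite{Cha}, in the form
used for the $m$-Laplacian by Bidaut-V\'eron and Giacomini \cite{BG}. A different
phase-space proof of Kwong's theorem was given by Clemons and Jones \cite{CJ}. What we
have not found in earlier work is the comparison at equal values of $\theta$ that proves
Lemma~\ref{lem:key}.
\end{remark}

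\begin{remark}
For the model nonlinearity $f(u)=-u^p+u^q$ with $p<q$, we have $b=1$, and
$g(u)=q+(q-p)/(u^{q-p}-1)$ is decreasing on $(1,\infty)$. Thus Theorem~\ref{th:main}
applies to all such exponents. It also applies to $f(u)=u(u-1)e^{-u}$, for which
$g(u)=2-u+1/(u-1)$ decreases to $-\infty$, so that \ref{H3} fails.
\end{remark}

The proof of Theorem~\ref{th:main} is complete at the end of Section~\ref{sec:main}.
Section~\ref{sec:high} is a supplement, in which we recover the theorem of Serrin and
Tang by the same method.

\section{Radial solutions: monotonicity and behavior at the endpoints}\label{sec:mono}

In this section $N\ge1$ is arbitrary and we assume only \ref{H1}. A radial solution of
\eqref{eq:P} is a positive function $u\in C^1[0,R)$ such that
\begin{equation}\label{eq:ode}
\bigl(r^{N-1}|u'|^{m-2}u'\bigr)'=-r^{N-1}f(u)\quad\text{in }(0,R),\qquad u'(0)=0,
\end{equation}
with $u(r)\to0$ as $r\uparrow R$, and also $u'(r)\to0$ if $R<\infty$. We put
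$\alpha=u(0)$.

\begin{proposition}\label{prop:mono}
Every radial solution satisfies $\alpha>b$ and $u'<0$ in $(0,R)$.
\end{proposition}

\begin{proof}
Let $r_0\in[0,R)$ be a critical point of $u$, and set
\[
E(r)=\frac{m-1}{m}|u'(r)|^m+\int_{u(r_0)}^{u(r)}f(s)\,\dd s .
\]
The function $\phi=|u'|^{m-2}u'$ is $C^1$ in $(0,R)$, and $|u'|^m=|\phi|^{m/(m-1)}$.
Hence $E'=u'(\phi'+f(u))=-(N-1)|u'|^m/r\le0$, and so $E\le0$ in $[r_0,R)$. Since
$u\to0$, there is $r>r_0$ with $u(r)<u(r_0)$ and $u'(r)\ne0$. For this $r$, the
inequality $E(r)\le0$ gives $\int_{u(r)}^{u(r_0)}f>0$. Therefore $u(r_0)>b$.

In particular $\alpha>b$, so $u'<0$ for small $r>0$ by \eqref{eq:ode}. At a first
positive critical point $r_0$, the function $r^{N-1}\phi$ would reach $0$ from below.
This is impossible, because its derivative there is $-r_0^{N-1}f(u(r_0))<0$.
\end{proof}

Integration of \eqref{eq:ode} now gives
\begin{equation}\label{eq:origin}
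\frac{|u'(r)|^{m-1}}{r}=\int_0^1\sigma^{N-1}f(u(\sigma r))\,\dd\sigma
\longrightarrow\frac{f(\alpha)}{N}\qquad\text{as }r\downarrow0 .
\end{equation}
At the other endpoint we need only
\begin{equation}\label{eq:end}
\liminf_{r\uparrow R}\,r|u'(r)|=\liminf_{r\uparrow R}\,|u'(r)|=0 .
\end{equation}
This is part of the boundary condition if $R<\infty$. If $R=\infty$, it holds because
$\int_0^\infty|u'|\,\dd r=\alpha$ is finite.

\section{An equivalent first-order system}\label{sec:system}

We continue to allow any $N\ge1$. By Proposition~\ref{prop:mono}, $u$ has an inverse
$r=r(s)$, $0<s\le\alpha$. We regard
\[
X=r|u'|,\qquad Y=|u'|^m,\qquad W=\frac YX=\frac{|u'|^{m-1}}{r}
\]
as functions of the level $s$. They are positive and $C^1$ in $(0,\alpha)$, and $X,Y$
tend to $X(\alpha)=Y(\alpha)=0$ as $s\uparrow\alpha$. Since $u'\ne0$ in $(0,R)$, the
function $u$ is $C^2$ there, and \eqref{eq:ode} reads
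\begin{equation}\label{eq:second}
(m-1)\frac{ru''}{u'}=\frac{f(u)}{W}-(N-1).
\end{equation}
Let a dot denote $\dd/\dd s$. From \eqref{eq:second} and
$X\,\dd/\dd s=-r\,\dd/\dd r$ we obtain
\begin{align}
(m-1)\dot X&=N-m-\frac{f(s)}{W},\label{eq:X}\\
\frac{m-1}{m}\,\dot Y&=(N-1)W-f(s),\label{eq:Y}\\
X\dot W&=NW-f(s).\label{eq:W}
\end{align}
When two solutions $u_1,u_2$ are considered, the associated quantities carry the same
subscripts.

\begin{proposition}\label{prop:ivp}
Assume \ref{H1} and \ref{H2}. Two radial solutions with $\alpha_1=\alpha_2$ coincide.
\end{proposition}

\begin{proof}
By \eqref{eq:origin}, $u_i'=-(rJ_i)^{1/(m-1)}$, where $J_i(r)$ is the integral in that
formula. For small $r$, the values $u_i(r)$ lie in a compact subinterval of
$(b,\infty)$, on which $f$ is Lipschitz. The values $J_i(r)$ lie in a compact
subinterval of $(0,\infty)$, on which $J\mapsto J^{1/(m-1)}$ is Lipschitz. Hence
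\[
\max_{[0,\delta]}|u_1-u_2|\le C\delta^{m/(m-1)}\max_{[0,\delta]}|u_1-u_2|
\]
for all small $\delta$, with $C$ independent of $\delta$. So $u_1=u_2$ near $r=0$.

The system \eqref{eq:X}, \eqref{eq:W} is continuous in $s$ and locally Lipschitz in
$(X,W)\in(0,\infty)^2$. Thus $(X_1,W_1)=(X_2,W_2)$ throughout $(0,\alpha_1)$. As
$r^m=X^{m-1}/W$, the two solutions have the same inverse.
\end{proof}

\section{Proof of Theorem \ref{th:main} for \texorpdfstring{$N=1$}{N=1}}

When $N=1$, equation \eqref{eq:Y} and $Y(\alpha)=0$ give
\[
\frac{m-1}{m}\,Y(s)=\int_s^\alpha f(\sigma)\,\dd\sigma,\qquad 0<s\le\alpha .
\]
The right-hand side is monotone in $(0,b]$, so by \eqref{eq:end} it tends to $0$ as
$s\downarrow0$. Hence $f$ is integrable at $0$ and $F(\alpha)=0$. Since $\alpha>b$ and
$F$ is strictly increasing in $[b,\infty)$, this determines $\alpha$. It then determines
$Y$, and finally the inverse $r(s)=\int_s^\alpha Y^{-1/m}\,\dd\sigma$ of $u$. \qed

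\section{Proof of Theorem \ref{th:main} for
\texorpdfstring{$2\le N\le m$}{2<=N<=m}}\label{sec:main}

From now on \ref{H1} and \ref{H2} are assumed.

\subsection{Two auxiliary functions: \texorpdfstring{$\theta$ and $z$}{theta and z}}
\label{sub:aux}

Let $u$ be a radial solution, and let $\rho$ be the radius at which $u(\rho)=b$. For
$0<r\le\rho$ define
\[
\theta=-\frac{ru'}{u}=\frac Xu,\qquad z=\frac{rf(u)}{|u'|^{m-1}}=\frac{f(u)}{W}.
\]
Both are positive in $(0,\rho)$. By \eqref{eq:origin}, they extend continuously to
$r=0$ with $\theta(0)=0$ and $z(0)=N$. Logarithmic differentiation and
\eqref{eq:second} yield, in $(0,\rho)$,
\begin{equation}\label{eq:LV}
\frac{r\theta'}{\theta}=\frac{D}{m-1},\qquad
\frac{rz'}{z}=N-z-g(u)\theta=h-D,
\end{equation}
where
\[
D=z+(m-1)\theta+m-N,\qquad h=m+\bigl(m-1-g(u)\bigr)\theta .
\]
Because $N\le m$, we have
\begin{equation}\label{eq:D}
D>0\quad\text{in }(0,\rho).
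\end{equation}
This is the only use of the assumption $N\le m$.

By \eqref{eq:D}, $\theta$ increases strictly from $0$ to $\tau:=\theta(\rho)$. We take
$t=\theta\in[0,\tau]$ as the independent variable, and write $U(t)$ and $Z(t)$ for the
corresponding values of $u$ and $z$. The function $U$ decreases strictly from $\alpha$
to $b$, and $Z(0)=N$. Regarding $D$ and $h$ as functions of $t$ too, we deduce from
\eqref{eq:LV} and $ru'/u=-\theta$ that
\begin{equation}\label{eq:UZ}
\frac{\dd\log U}{\dd t}=-\frac{m-1}{D},\qquad
\frac{\dd\log Z}{\dd t}=\frac{m-1}{t}\Bigl(\frac hD-1\Bigr),\qquad 0<t<\tau .
\end{equation}

\subsection{Comparison above the level \texorpdfstring{$b$}{b}}

\begin{lemma}\label{lem:key}
If $u_1,u_2$ are radial solutions with $\alpha_1<\alpha_2$, then $X_1<X_2$ in
$[b,\alpha_1]$.
\end{lemma}

\begin{proof}
Let $t_*$ be the largest number in $(0,\min\{\tau_1,\tau_2\}]$ such that $U_1<U_2$ in
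$[0,t_*)$. In $(0,t_*)$ we have $h_1\le h_2$ by \ref{H2}, and $D_1-D_2=Z_1-Z_2$. Hence,
by \eqref{eq:UZ}, the function $\psi=Z_1/Z_2-1$ satisfies
\[
\frac{\dd\psi}{\dd t}
=\frac{m-1}{t}\,\frac{Z_1}{Z_2}\Bigl(\frac{h_1}{D_1}-\frac{h_2}{D_2}\Bigr)
\le\frac{m-1}{t}\,\frac{Z_1}{Z_2}\Bigl(\frac{h_2}{D_1}-\frac{h_2}{D_2}\Bigr)
=-c(t)\psi,
\]
where $c=(m-1)h_2Z_1/(tD_1D_2)$ is continuous in $(0,t_*)$. It follows that
\[
\psi(t)\le\psi(\varepsilon)\exp\Bigl(-\int_\varepsilon^tc\Bigr),
\qquad 0<\varepsilon<t<t_* .
\]
Since $h_2(0)=m$, the coefficient $c$ is positive near $0$. So the exponential stays
bounded as $\varepsilon\downarrow0$, while $\psi(\varepsilon)\to0$. Therefore
$\psi\le0$, that is, $D_1\le D_2$ in $(0,t_*)$.

The first equation of \eqref{eq:UZ} now shows that $U_2/U_1$ is non-decreasing in
$[0,t_*]$. In particular $U_2(t_*)>U_1(t_*)\ge b$. By the maximality of $t_*$, this
forces $t_*=\tau_1<\tau_2$. Thus $U_1<U_2$ in all of $[0,\tau_1]$.

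Finally, given $s\in[b,\alpha_1]$, write $s=U_1(t_1)=U_2(t_2)$. Then
$U_2(t_1)>U_2(t_2)$, so $t_1<t_2$, and $X_1(s)=st_1<st_2=X_2(s)$.
\end{proof}

\subsection{Completion of the proof}\label{sub:end}

Suppose that $u_1$ and $u_2$ are distinct radial solutions. By
Proposition~\ref{prop:ivp} we may assume that $\alpha_1<\alpha_2$. Put
\[
\xi=X_2-X_1,\qquad \eta=Y_2-Y_1,\qquad \zeta=W_2-W_1 .
\]
By $Y=XW$, \eqref{eq:X} and \eqref{eq:Y}, we have in $(0,\alpha_1)$
\begin{gather}
\eta=W_2\,\xi+X_1\,\zeta,\label{eq:alg}\\
\dot\xi=\frac{f(s)}{(m-1)W_1W_2}\,\zeta,\qquad
\dot\eta=\frac{m(N-1)}{m-1}\,\zeta.\label{eq:diff}
\end{gather}
Both $\xi$ and $\eta$ are positive at $\alpha_1$, where $X_1=Y_1=0$. Let
$(a,\alpha_1]$, with $0\le a<\alpha_1$, be the maximal interval on which they are both
positive.

\medskip\noindent
\textbf{Step 1: $a<b$.} Otherwise $\xi(a)>0$ by Lemma~\ref{lem:key}, and so
$\eta(a)=0$. Then $\zeta(a)<0$ by \eqref{eq:alg}, and $\dot\eta(a)<0$ by
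\eqref{eq:diff}. This contradicts the positivity of $\eta$ to the right of $a$.

\medskip\noindent
\textbf{Step 2: $\zeta$ has a constant sign near $a$.} At any zero of $\zeta$ in
$(a,b)$, equation \eqref{eq:W} and $f\le0$ give
\[
\dot\zeta=\bigl(NW_1-f(s)\bigr)\Bigl(\frac1{X_2}-\frac1{X_1}\Bigr)<0 .
\]
Hence $\zeta$ has at most one zero in $(a,b)$, and none in some interval
$I=(a,a+\varepsilon)\subset(a,b)$.

\medskip\noindent
\textbf{Step 3: the contradiction.} By \eqref{eq:diff}, the positive function $\xi$ is
non-increasing in $I$ if $\zeta>0$ there, and the positive function $\eta$ is
decreasing in $I$ if $\zeta<0$ there. Thus either
\begin{equation}\label{eq:alt}
\zeta>0\text{ in }I\text{ and }\inf_I\xi>0,\qquad\text{or}\qquad
\zeta<0\text{ in }I\text{ and }\inf_I\eta>0 .
\end{equation}
Since $\xi<X_2$ and $\eta<Y_2$, property \eqref{eq:end} of $u_2$ rules out $a=0$. So
$a>0$, and we may let $s\downarrow a$ in \eqref{eq:alt}. We find that either
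$\zeta(a)\ge0$ and $\xi(a)>0$, or $\zeta(a)\le0$ and $\eta(a)>0$. In each case
\eqref{eq:alg} shows that both $\xi(a)$ and $\eta(a)$ are positive. This contradicts the
maximality of $(a,\alpha_1]$, and Theorem~\ref{th:main} is proved. \qed

\section{The case \texorpdfstring{$N>m$}{N>m}}\label{sec:high}

To extend the proof to $N>m$ we have only to verify \eqref{eq:D}. For this we use a
Pohozaev identity, applied to a single solution. The function $P$ below is a constant
multiple of one member of the family used in \cite{SeT,PZZ}; see also \cite{ET}. The
bound at the level $b$ is the inequality written $A(b)\le0$ in \cite{PZZ}.

\begin{lemma}\label{lem:high}
Let $N>m>1$, and assume \ref{H1} and \ref{H2}. Then every radial solution satisfies
$D\ge mz/N>0$ in $(0,\rho)$.
\end{lemma}

\begin{proof}
Put $\kappa=(m-1)/(N-m)$. By \eqref{eq:X}, $\kappa\dot X\ge1$ in $(0,b]$. As $X>0$, it
follows that $\kappa X(b)\ge b$, that is, $\kappa\theta(\rho)\ge1$. On $[0,\rho]$
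consider the continuous function
\begin{align*}
P(r)&=r^{N-1}u|u'|^{m-1}\Bigl(\frac zN+\kappa\theta-1\Bigr)\\
&=\frac{r^Nuf(u)}{N}+\kappa r^N|u'|^m-r^{N-1}u|u'|^{m-1}.
\end{align*}
We have $P(0)=0$, and $P(\rho)\ge0$ because $z(\rho)=0$. Differentiating and using
\eqref{eq:second}, we find
\[
P'(r)=\frac{r^N|u'|f(u)}{N}\Bigl(\frac{Nm}{N-m}-1-g(u)\Bigr),\qquad 0<r<\rho .
\]
By \ref{H2}, the last factor is non-increasing in $r$. So $P'$ can change sign only from
positive to negative, and $P\ge\min\{P(0),P(\rho)\}=0$ in $[0,\rho]$. This means that
$\kappa\theta-1\ge-z/N$, whence
\[
D=z+(N-m)(\kappa\theta-1)\ge\frac{m}{N}\,z .\qedhere
\]
\end{proof}

With Lemma~\ref{lem:high} supplying \eqref{eq:D}, Section~\ref{sec:main} applies without
change. We thus recover \cite[Theorem~2]{SeT}.

\begin{theorem}[Serrin and Tang]
If $N>m>1$ and \ref{H1}, \ref{H2} hold, then \eqref{eq:P} has at most one radial
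solution.
\end{theorem}

\end{document}
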